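\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\X}{\mathcal X}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}

\title{Capacitated Spatiotemporal Matching, One Price at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the assignment of spatially distributed demand to service stations
and service times under capacity limits. Fu and Hu (2026) show that, with $n$
stations and $m$ demand types, optimal welfare equals the value of a convex
program in $nm$ variables. Their proof applies Kantorovich duality twice, then
Sion's minimax theorem, then linear programming duality. We give a two-step
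proof that uses none of these results. First, the objective of the convex
program is the welfare of a greedy response to $nm$ prices. Second, prices that
close the duality gap can be fixed one after another, each as the infimum of a
ratio, and checking a price only requires averaging two plans. The argument
needs no continuity of costs and no assumption on ties, and it shows that the
minimum is attained.
\end{abstract}

\section{Introduction}\label{sec:intro}
A service network with limited capacity must settle two questions for every
request: which facility will handle it, and when. A vaccination campaign can
offer a resident the nearest clinic in three weeks or a distant one tomorrow.
An electric fleet can hold a vehicle for a busy charger or send it across town.
The two decisions interact, because every assignment uses up a time that
someone else could have had.

\citet{FH} model these and other applications as an optimal transport (OT)
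problem between demand, indexed by location and type, and capacity, indexed by
station and time. Their Theorem~1 splits the problem into a spatial part and a
temporal part. Their main result, Theorem~2, shows that with finitely many
types its value is that of an unconstrained convex program with one variable
per station--type pair. Their pricing, time-slot, and capacity allocation
results build on this reduction.

Their proof of the reduction dualizes the infinitely many demand and capacity
constraints and then eliminates the resulting multipliers. We leave those
constraints in place, since a greedy choice handles them exactly. What remains
is a finite list of equations, stating that each station schedules as much
demand of each type as it receives, and we replace these equations by prices
one at a time. The theorem is Fu and Hu's, and the devices we use are
classical. Our contribution is the proof.

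\emph{Methodology.} We prove the reduction from linearity and monotonicity of
the integral and the existence of infima in $\R$. No duality, minimax, or
separation theorem is invoked. The proof also involves no compactness,
differentiation, or dummy points, and its only multipliers are the $nm$
variables in the statement.

\emph{Scope and implementation.} The proof covers arbitrary nonnegative
measurable costs and produces a minimizer. For finitely many types, Kantorovich
duality for the matching problem and the description of optimal plans by
spatial and temporal cells follow as consequences.

\textbf{Organization of the paper.} Section~\ref{sec:lit} discusses earlier
proofs and the sources of our argument. Section~\ref{sec:model} recalls the
model. Section~\ref{sec:finite} states the reduction and its consequences, and
Section~\ref{sec:conclusion} concludes. Complete proofs appear in the
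E-Companion below, with the main one in Section~\ref{ec:main}.

\textbf{Notation.} We write $[n]=\{1,\dots,n\}$, $a^+=\max\{a,0\}$, and
$a\wedge b=\min\{a,b\}$. Euclidean sets carry Lebesgue measure and finite sets
carry counting measure. All functions are measurable, and constraints on
densities are read almost everywhere (a.e.). We set $\inf\emptyset=+\infty$ and
$\sup\emptyset=-\infty$.

\section{Literature Review}\label{sec:lit}
Three lines of work bear on our proof: semi-discrete transport, hedonic
markets, and the theory of multipliers.

In semi-discrete transport, \citet{FH} add dummy points to the spatial and
temporal subproblems and apply Kantorovich duality to each. They then exchange
a supremum and an infimum by Sion's theorem, dualize an inner linear program,
and eliminate three families of variables. The closest earlier result we know
is \citet[Theorem~2.1]{W}, a finite-dimensional dual for transport between two
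probability measures through finitely many intermediate points; Section~4 of
that paper discusses the option of staying unmatched. Wolansky's first proof
combines two uses of Kantorovich duality with Fenchel--Rockafellar duality. His
second prices the balance equations, as we do. However, it also introduces
function-valued multipliers and relies on an infinite-dimensional exchange of
infimum and supremum, which is not proved there.

The reduction can also be read as a statement about a hedonic market, in which
demand buys, capacity sells, and the goods are station--type pairs. \citet{E}
proves existence and efficiency of equilibrium in hedonic markets by
Hahn--Banach separation and generalized convex duality. \citet{CMN} obtain the
prices of goods from Kantorovich potentials. Their construction gives a quick
route to the reduction, but only once Kantorovich duality is granted. Both
papers allow a continuum of goods, which our argument does not.
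\citet[Theorem~2.2]{DGH} derive the same formula for finite populations from
network flow duality, following an idea of Queyranne, and their Theorem~3.1
gives a version with random utilities. Each of these routes draws the absence
of a duality gap from a general theorem, whereas we verify it directly.

The tools for that verification come from the theory of multipliers. Pricing
finitely many integral constraints and then optimizing pointwise is the method
of the generalized Neyman--Pearson lemma \citep{DW}. Our second step is a
special case of the convex multiplier rule, which is usually proved by
separating convex sets under a constraint qualification
\citep[Chapter~8]{L}. We prove it instead by the one-dimensional extension
argument that goes back to \citet{H} and is familiar from the Hahn--Banach
theorem. The same pairing of positive and negative coefficients underlies
Fourier--Motzkin elimination, which \citet{BMR} apply to semi-infinite and
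convex duality. Two features of the model keep this step short: every station
has some capacity, and releasing reserved capacity never adds cost.

\section{Matching as Optimal Transport}\label{sec:model}
This section recalls the model of \citet{FH}, keeping only the assumptions that
we use.

\subsection{Problem Setting}
Locations form a compact set $\X\subset\R^d$, and the horizon $\T$ is a bounded
interval of positive length. The type space $\A$ is a finite set or a compact
Euclidean set. Demand has an integrable density $\mu(x,\alpha)\ge0$, and
$\varrho(\alpha)=\int_\X\mu(x,\alpha)\dd x$. Station $i\in[n]$ is located at
$y_i$ and has capacity $c_i(t)>0$ at time $t$. We take each $c_i$ to be
integrable; Remark~\ref{rem:infinite} removes this condition from the main
theorem.

Serving a unit of demand $(x,\alpha)$ at station $i$ and time $t$ earns a
reward $r>0$. It incurs a spatial cost
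$\delta_i(x)=\delta(x,y_i)\in[0,\infty)$ and a temporal cost
$\ell(t,\alpha)\in[0,\infty)$. Fu and Hu further require $\delta$ to be an
increasing, convex, differentiable function of distance and $\ell$ to be
integrable and continuous in time. We do not need these properties.

\subsection{Optimal Transport Model}
The planner chooses densities $\pi_i(x,\alpha,t)\ge0$ to solve
\begin{equation}\tag{STM}\label{STM}
\begin{aligned}
\sup_\pi\quad&\sum_i\int_{\X\times\A\times\T}
  \big(r-\delta_i(x)-\ell(t,\alpha)\big)\,\pi_i\\
\text{s.t.}\quad&\sum_i\int_\T\pi_i\dd t\le\mu(x,\alpha),\qquad
  \int_{\X\times\A}\pi_i\dd(x,\alpha)\le c_i(t).
\end{aligned}
\end{equation}
Its Kantorovich dual is
\begin{equation}\tag{STM-D}\label{STMD}
\begin{aligned}
\inf_{\phi,\varphi\ge0}\quad&\int_{\X\times\A}\phi\,\mu
  +\sum_i\int_\T\varphi_i\,c_i\\
\text{s.t.}\quad&\phi(x,\alpha)+\varphi_i(t)\ge r-\delta_i(x)-\ell(t,\alpha)
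  \quad\text{for all }x,\alpha,t,i.
\end{aligned}
\end{equation}

\subsection{The Barycenter Formulation}
Let $\theta_i(x,\alpha)\ge0$ be the demand sent to station $i$, and let
$\nu_i(t,\alpha)\ge0$ be the capacity that station $i$ reserves for type
$\alpha$. These densities must satisfy
\begin{equation}\label{eq:limits}
\sum_i\theta_i(x,\alpha)\le\mu(x,\alpha),\qquad
\int_\A\nu_i(t,\alpha)\dd\alpha\le c_i(t).
\end{equation}
The pair is \emph{balanced}, with \emph{loads} $q$, if for all $i$ and $\alpha$
\begin{equation}\label{eq:loads}
\int_\X\theta_i(x,\alpha)\dd x=q_i(\alpha),\qquad
\int_\T\nu_i(t,\alpha)\dd t=q_i(\alpha).
\end{equation}
Given integrable $q\ge0$, let $OT_{\rm space}(q,\mu)$ be the infimum of
$\sum_i\int\delta_i\theta_i$ under the left-hand conditions in
\eqref{eq:limits} and \eqref{eq:loads}. Let $OT_{\rm time}(c,q)$ be the infimum
of $\sum_i\int\ell\,\nu_i$ under the right-hand conditions. Fu and Hu's
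spatiotemporal barycenter problem is
\begin{equation}\tag{STB}\label{STB}
\begin{aligned}
V=\sup_{q\ge0}\quad&r\sum_i\int_\A q_i
  -OT_{\rm time}(c,q)-OT_{\rm space}(q,\mu)\\
\text{s.t.}\quad&\sum_iq_i(\alpha)\le\varrho(\alpha),\qquad
  \int_\A q_i\le\int_\T c_i .
\end{aligned}
\end{equation}

It helps to write this as a single supremum. Call $u=(\theta,\nu)$ a
\emph{split plan} if its components are nonnegative and integrable, satisfy
\eqref{eq:limits}, and have finite spatial and temporal costs. A split plan
need not be balanced. The split plans form a convex set $K$, on which welfare
is the linear function
\[
W(u)=\sum_i\int_{\X\times\A}(r-\delta_i)\,\theta_i
     -\sum_i\int_{\T\times\A}\ell\,\nu_i .
\]
By definition, the objective of \eqref{STB} at $q$ is the supremum of $W$ over
balanced split plans with loads $q$. The loads of such a plan satisfy both
constraints of \eqref{STB}, as one sees by integrating \eqref{eq:limits}. Hence
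\begin{equation}\label{eq:V}
V=\sup\{W(u):u\in K\text{ is balanced}\}.
\end{equation}
The zero plan is balanced and $W\le r\int\mu$, so $V$ is finite.

\begin{theorem}[Fu and Hu, Theorem 1]\label{thm:STB}
Problems \eqref{STM} and \eqref{STB} have the same value, and the objective of
\eqref{STB} is concave in $q$.
\end{theorem}

We include the standard gluing proof for completeness. It converts any balanced
split plan into a matching with the same welfare.

\section{Finite Demand Types}\label{sec:finite}
From now on $\A=[m]$, and we write the type as a subscript: $\mu_j$, $\ell_j$,
$\theta_{i,j}$, $\nu_{i,j}$. For $\eta\in\R^{n\times m}$, define
\[
D(\eta)=\sum_{i=1}^n\int_\T
  \Big(\max_{j\in[m]}[\eta_{i,j}-\ell_j(t)]\Big)^+c_i(t)\dd t
 +\sum_{j=1}^m\int_\X
  \Big(\max_{i\in[n]}[r-\eta_{i,j}-\delta_i(x)]\Big)^+\mu_j(x)\dd x .
\]

\begin{theorem}[Fu and Hu, Theorem 2, with attainment]\label{thm:main}
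The function $D$ is convex, and the value of \eqref{STB} is
\begin{equation}\tag{STB-D}\label{STBD}
V=\min_{\eta\in\R^{n\times m}}D(\eta).
\end{equation}
The minimum is attained at some $\eta\ge0$.
\end{theorem}

To see the idea, follow Fu and Hu in viewing service of type $j$ at station $i$
as a good. In \eqref{eq:V}, the planner must produce exactly as much of each
good as is consumed. Suppose instead that any surplus or shortage can be traded
on an outside market at prices $\eta$. Every location and every time can then
be treated separately, and the best achievable payoff is $D(\eta)$. We need
prices at which trading brings no gain.

We open the markets one at a time. For each new good, we post the highest price
at which no plan gains by selling it. No plan can then gain by buying it
either. Otherwise, a mixture of that plan with a selling plan that nearly
breaks even would gain without trading the good at all.
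Section~\ref{ec:main} carries out this argument.

\subsection{Implementation of Optimal Matching}
The solutions of the two problems correspond, as well as their values. Let
$\eta^*$ be any minimizer of $D$, and define
\begin{align*}
\phi^*_j(x)&=\Big(\max_i[r-\eta^*_{i,j}-\delta_i(x)]\Big)^+,&
\mathcal C_{i,j}&=\{x:\phi^*_j(x)=r-\eta^*_{i,j}-\delta_i(x)\},\\
p^*_i(t)&=\Big(\max_j[\eta^*_{i,j}-\ell_j(t)]\Big)^+,&
\T_{i,j}&=\{t:p^*_i(t)=\eta^*_{i,j}-\ell_j(t)\}.
\end{align*}
The sets are Fu and Hu's generalized Laguerre cells, and $p^*$ is their
time-dependent price.

\begin{proposition}\label{prop:impl}
With finitely many types, the following statements hold.
\begin{enumerate}
\item[(a)] The pair $(\phi^*,p^*)$ solves \eqref{STMD}, whose value is $V$.
\item[(b)] A balanced split plan is optimal if and only if, a.e.\ and for all
$i,j$,
\begin{align*}
\theta_{i,j}&=0\text{ outside }\mathcal C_{i,j},&
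\textstyle\sum_{i'}\theta_{i',j}&=\mu_j\text{ where }\phi_j^*>0,\\
\nu_{i,j}&=0\text{ outside }\T_{i,j},&
\textstyle\sum_{j'}\nu_{i,j'}&=c_i\text{ where }p_i^*>0.
\end{align*}
\item[(c)] An optimal balanced split plan exists, and so does an optimal
solution of \eqref{STM}.
\end{enumerate}
\end{proposition}

Suppose that ties in the maxima defining $\phi^*$ and $p^*$, including ties
with $0$, occur only on null sets. Then (b) forces $\theta_{i,j}=\mu_j$ on
$\mathcal C_{i,j}$ and $\nu_{i,j}=c_i$ on $\T_{i,j}$. By (c), this plan is
balanced, which is Fu and Hu's first-order condition
$\int_{\mathcal C_{i,j}}\mu_j=\int_{\T_{i,j}}c_i$.
Proposition~\ref{prop:impl} is a supplement and plays no part in the proof of
Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:conclusion}
The finite-dimensional reduction of capacitated spatiotemporal matching rests
on two facts. At given prices, the best plan is greedy. The spatial and
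temporal decisions are linked by finitely many linear equations, which can be
priced in turn. Neither fact involves the geometry of the costs or the general
duality theory of optimal transport.

The argument has two limitations. Its formula for the prices involves the
unknown value $V$, so in practice one would still compute them by minimizing
$D$. It also needs finitely many station--type pairs. With a continuum of
types, the prices become functions, and a further argument is required.

\clearpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{EC.\arabic{section}}
\renewcommand{\theequation}{EC.\arabic{equation}}
\begin{center}\Large\bfseries E-Companion\end{center}

\section{Omitted Proofs}

\subsection{Proof of Theorem \ref{thm:STB}}
This is the argument of \citet{FH}; see also \citet[Lemma~2.2]{W}. If $\pi$ is
feasible for \eqref{STM} and its welfare is not $-\infty$, then its marginals
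$\theta_i=\int_\T\pi_i\dd t$ and $\nu_i=\int_\X\pi_i\dd x$ form a balanced
split plan with the same welfare. Conversely, a balanced split plan with loads
$q$ is the pair of marginals of
\begin{equation}\label{eq:glue}
\pi_i(x,\alpha,t)=\frac{\theta_i(x,\alpha)\,\nu_i(t,\alpha)}{q_i(\alpha)},
\end{equation}
where $\pi_i=0$ if $q_i(\alpha)=0$. This $\pi$ is feasible by \eqref{eq:limits}
and has the same welfare, so the values agree by \eqref{eq:V}. Finally, a
convex combination of two balanced split plans has the corresponding
combination of loads and of welfare. Taking suprema over the two plans gives
concavity. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{ec:main}
For $u=(\theta,\nu)\in K$, let
\[
g_{i,j}(u)=\int_\T\nu_{i,j}-\int_\X\theta_{i,j}
\]
be the surplus of good $(i,j)$. The map $g$ is linear, and $u$ is balanced
exactly when $g(u)=0$.

\paragraph{Step 1: Respond greedily to given prices.}
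For every $\eta$ and every $u\in K$,
\begin{equation}\label{eq:weak}
W(u)+\eta\cdot g(u)
=\sum_i\int_\T\sum_j(\eta_{i,j}-\ell_j)\,\nu_{i,j}
+\sum_j\int_\X\sum_i(r-\eta_{i,j}-\delta_i)\,\theta_{i,j}
\le D(\eta),
\end{equation}
because $\sum_j\nu_{i,j}\le c_i$ and $\sum_i\theta_{i,j}\le\mu_j$. To obtain
equality, in each inner sum give the whole mass, $c_i(t)$ or $\mu_j(x)$, to the
first index with the largest coefficient if that coefficient is positive, and
assign nothing otherwise. This plan is measurable. It belongs to $K$, since
$\ell_j<\eta_{i,j}$ where $\nu_{i,j}>0$ and $\delta_i<r-\eta_{i,j}$ where
$\theta_{i,j}>0$. Therefore
\begin{equation}\label{eq:D}
D(\eta)=\sup_{u\in K}\,[W(u)+\eta\cdot g(u)].
\end{equation}
Thus $D$ is convex, as a supremum of affine functions, and $D\ge V$ by
\eqref{eq:V}.

\paragraph{Step 2: Choose the prices one at a time.}
Number the pairs $(i,j)$ as $1,\dots,N$, where $N=nm$, and let
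\[
K_k=\{u\in K:g_l(u)=0\text{ for all }l>k\},\qquad k=0,\dots,N.
\]
These sets are convex. We choose $\eta_1,\dots,\eta_N\ge0$ successively so that
\begin{equation}\label{eq:claim}
S_k(u):=V-W(u)-\sum_{l\le k}\eta_l\,g_l(u)\ \ge\ 0
\qquad\text{for all }u\in K_k .
\end{equation}
For $k=0$, this holds by \eqref{eq:V}. Given \eqref{eq:claim} for $k-1$, set
\begin{equation}\label{eq:price}
\eta_k=\inf\left\{\frac{S_{k-1}(u)}{g_k(u)}:u\in K_k,\ g_k(u)>0\right\}.
\end{equation}
Such a plan $u$ exists: if $k$ is the pair $(i,j)$, take
$\nu_{i,j}=c_i/(1+\ell_j)$ and all other components zero. Each ratio is
nonnegative, because scaling $\nu_{i,j}$ down until $g_k=0$ moves $u$ into
$K_{k-1}$ without decreasing $W$ or changing any other $g_l$. Hence
$0\le\eta_k<\infty$.

Now let $v\in K_k$. If $g_k(v)>0$, then $S_k(v)\ge0$ by \eqref{eq:price}. If
$g_k(v)=0$, then $v\in K_{k-1}$ and $S_k(v)=S_{k-1}(v)\ge0$. If $g_k(v)<0$,
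take any $u$ as in \eqref{eq:price}, and put $\lambda=-g_k(v)/g_k(u)>0$. The
mixture $(v+\lambda u)/(1+\lambda)$ has $g_k=0$, so it lies in $K_{k-1}$. Since
$S_{k-1}$ is affine,
\[
0\le S_{k-1}(v)+\lambda S_{k-1}(u)
 =S_{k-1}(v)+|g_k(v)|\,\frac{S_{k-1}(u)}{g_k(u)} .
\]
Taking the infimum over $u$ gives $0\le S_{k-1}(v)+|g_k(v)|\,\eta_k=S_k(v)$.
This completes the induction.

Since $K_N=K$, \eqref{eq:claim} for $k=N$ and \eqref{eq:D} give $D(\eta)\le V$.
Together with Step~1, this proves the theorem. \qed

\begin{remark}\label{rem:infinite}
Theorem~\ref{thm:main} remains true if some $c_i$ is not integrable, with $D$
allowed to take the value $+\infty$. In Step~1, build the greedy plan from
$c_i\wedge M$ and let $M\to\infty$; monotone convergence gives \eqref{eq:D}. In
Step~2, use $(c_i\wedge1)/(1+\ell_j)$ in place of $c_i/(1+\ell_j)$.
\end{remark}

\subsection{Proof of Proposition \ref{prop:impl}}
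\paragraph{Part (a).}
Adding $\phi_j^*\ge r-\eta^*_{i,j}-\delta_i$ and
$p_i^*\ge\eta^*_{i,j}-\ell_j$ shows that $(\phi^*,p^*)$ is feasible for
\eqref{STMD}. Its objective is $D(\eta^*)=V$. For any feasible pair,
integrating the constraint of \eqref{STMD} against a feasible $\pi$ shows that
the objective of the pair is at least the welfare of $\pi$. By
Theorem~\ref{thm:STB}, that objective is at least $V$.

\paragraph{Part (b).}
For a balanced split plan $u$, the identity in \eqref{eq:weak} and
$V=D(\eta^*)$ give
\begin{align*}
V-W(u)={}&\sum_{i,j}\int_\X
   \big(\phi_j^*-r+\eta^*_{i,j}+\delta_i\big)\theta_{i,j}
 +\sum_j\int_\X\phi_j^*\Big(\mu_j-\sum_i\theta_{i,j}\Big)\\
&+\sum_{i,j}\int_\T\big(p_i^*-\eta^*_{i,j}+\ell_j\big)\nu_{i,j}
 +\sum_i\int_\T p_i^*\Big(c_i-\sum_j\nu_{i,j}\Big).
\end{align*}
All the integrands are nonnegative. They vanish a.e.\ exactly when the four
stated conditions hold.

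\paragraph{Part (c).}
We use the theorem of \citet{BS}: every bounded sequence in an $L^2$ space has
a subsequence whose arithmetic means converge in norm. Take balanced split
plans with welfare tending to $V$. The fractions $\theta_{i,j}/\mu_j$ (with
$0/0=0$) and $\nu_{i,j}/c_i$ lie in $[0,1]$, so they form a bounded sequence in
$L^2(\X)^{nm}\times L^2(\T)^{nm}$. The arithmetic means of a subsequence of the
plans are again balanced split plans with welfare tending to $V$. Passing to
such means and then to a further subsequence, we may assume that the plans
converge a.e.\ to some $u$.

The limit satisfies \eqref{eq:limits}. By dominated convergence, it is balanced
and its total reward is the limit of the total rewards. By Fatou's lemma, its
total cost is at most the limit of the total costs, which is finite. Hence
$u\in K$ and $W(u)\ge V$, so $u$ is optimal. Formula \eqref{eq:glue} turns it
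into an optimal solution of \eqref{STM}. \qed

\end{document}
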